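\documentclass{llncs}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathtools}
\usepackage{hyperref}

\DeclareMathOperator{\boxi}{box}
\def\RR{\mathbb{R}}
\def\FF{\mathbb{F}}
\def\Oscr{\mathcal{O}}

\title{On the Complexity of Boxicity for Line Graphs and for Their Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
A graph has boxicity at most $k$ if it is the intersection graph of axis-parallel boxes in $\RR^k$. We determine, for every $k$, the complexity of recognizing the line graphs with this property, answering questions of Caoduro and Seb\H{o}.

For $k=2$ there is a planarity criterion. The line graph of $G$ has boxicity at most $2$ if and only if $G$, after the deletion of certain vertices of degree at most two, can be embedded in the plane with no vertex inside a triangle. This can be tested in linear time.

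For every $k\ge 3$ the problem is $NP$-complete. It is even $NP$-hard to distinguish line graphs of boxicity at most $3$ from those of boxicity larger than $k$. Our reduction starts from the recent $4$-to-$1$ Games Theorem of Fei, Minzer, and Wang.

Finally, we show that the boxicity of complements of line graphs is $NP$-hard to compute but fixed-parameter tractable, which answers two further questions of Caoduro and Seb\H{o}.
\end{abstract}

\section{Introduction}

The \emph{boxicity} $\boxi(G)$ of a graph $G$, defined by Roberts~\cite{Roberts}, is the least $k$ for which the vertices of $G$ can be mapped to axis-parallel boxes in $\RR^k$ so that two boxes meet exactly when the two vertices are adjacent. Boxicity at most $1$ characterizes interval graphs and can be tested in linear time~\cite{BL}. Testing boxicity at most $k$ is $NP$-complete for $k\ge3$ by a result of Yannakakis~\cite{Yannakakis}, and for $k=2$ by a result of Kratochv\'{\i}l~\cite{Kratochvil}.

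This paper is about line graphs and their complements. The \emph{line graph} $L(G)$ has the edges of $G$ as vertices, two of them being adjacent when they have a common endpoint. Its boxicity has a direct meaning for $G$. Basavaraju, Chandran, Golumbic, Mathew, and Rajendraprasad~\cite{BCGMR} proved that it equals the \emph{separation dimension} of $G$: the least number of linear orders of $V(G)$ such that, of any two disjoint edges, one entirely precedes the other in at least one order. They described the graphs of separation dimension $1$, and they showed that the value is at most $2$ for outerplanar graphs and at most $3$ for planar graphs. Further bounds appear in~\cite{ABCMR,CMS,SW}.

Caoduro and Seb\H{o}~\cite{CS} considered the computational side. They showed that $\boxi(\overline{L(G)})\le k$ can be decided in polynomial time for fixed $k$, where $\overline{L(G)}$ is the complement of $L(G)$. They left open whether the same holds for line graphs, and singled out the case $k=2$ as their Problem~3. We settle this question for every $k$.

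The answer for $k=2$ comes from a characterization. Call a vertex \emph{light} if its neighbourhood is a clique with at most two vertices. A \emph{core} of $G$ is a graph $G-S$, where $S$ is inclusion-wise maximal among the stable sets of light vertices of $G$. A triangle of a plane graph is \emph{filled} if there is a vertex in its interior.

\begin{theorem}\label{thm:two}
Let $G$ be a graph and $H$ a core of $G$. Then $\boxi(L(G))\le 2$ if and only if $H$ has a plane embedding without filled triangles. In particular, a triangle-free graph $G$ is planar if and only if $\boxi(L(G))\le 2$.
\end{theorem}

It was known that graphs of separation dimension $2$ are planar~\cite{ABCMR}, so the main content of Theorem~\ref{thm:two} is the construction of the boxes. Plane graphs without filled triangles also occur in Thomassen's work on contacts of rectangles~\cite{Thomassen}. Biedl, Bretscher, and Meijer~\cite{BBM} drew them so that the rectangle spanned by an edge contains no other vertex. We need a stronger drawing, in which disjoint edges also span disjoint rectangles.

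\begin{theorem}\label{thm:linear}
It can be decided in linear time whether a line graph has boxicity at most $2$.
\end{theorem}

Together with the results quoted above, this computes $\boxi(L(G))$ in linear time for every planar graph $G$. One dimension higher, even a rough estimate is hard to obtain.

\begin{theorem}\label{thm:gap}
For every fixed $k\ge3$, it is $NP$-hard to distinguish the graphs $G$ with $\boxi(L(G))\le 3$ from those with $\boxi(L(G))>k$. This holds even if $G$ is bipartite and all vertices of one side have degree at most $2$.
\end{theorem}

Hence, deciding $\boxi(L(G))\le k$ is $NP$-complete for each $k\ge 3$. Moreover, unless $P=NP$, there is no function $f$ for which line graphs of boxicity $k$ can be represented in dimension $f(k)$ in polynomial time. Hardness of the separation dimension was previously known for hypergraphs~\cite{BCGMR}, whose line graphs are arbitrary graphs.

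The proof of Theorem~\ref{thm:gap} uses the $4$-to-$1$ Games Theorem with perfect completeness, from a recent preprint of Fei, Minzer, and Wang~\cite{FMW}. The $2$-to-$1$ version~\cite{OpenAI} would serve equally well, and none of our other results depends on these preprints. By the reductions of Dinur, Mossel, and Regev~\cite{DMR} and of Guruswami and Sandeep~\cite{GS}, the theorem implies that it is hard to colour $3$-colourable graphs with any fixed number of colours. We adapt these reductions to homomorphisms into a tournament, and then translate the result into geometry.

For complements of line graphs, Problem~2 of~\cite{CS} asks whether computing the boxicity is $NP$-hard, and it is followed by the question of fixed-parameter tractability. Both answers are positive.

\begin{theorem}\label{thm:co_hard}
There is $\varepsilon>0$ such that approximating $\boxi(\overline{L(G)})$ within a factor $1+\varepsilon$ is $NP$-hard, even for bipartite graphs $G$ of maximum degree $5$.
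\end{theorem}

\begin{theorem}\label{thm:fpt}
Given a graph $G$ on $n$ vertices and a positive integer $k$, it can be decided in time $2^{\Oscr(k\log k)}+n^{\Oscr(1)}$ whether $\boxi(\overline{L(G)})\le k$.
\end{theorem}

\medskip

Section~\ref{sec:prelim} recalls how boxes for $L(G)$ arise from points for $G$, and how plane graphs arise from tilings by rectangles. Section~\ref{sec:tiles} turns such a tiling into points. Section~\ref{sec:two} derives Theorems~\ref{thm:two} and~\ref{thm:linear}, and Section~\ref{sec:three} proves Theorem~\ref{thm:gap}. Complements of line graphs are treated in Section~\ref{sec:co}, and Section~\ref{sec:conclusion} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, graphs are finite and simple. We write $N(v)$ for the set of neighbours of $v$, and $[n]$ for $\{1,\dots,n\}$. The \emph{link} of a vertex $v$ is the subgraph induced by $N(v)$.

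\subsection{Defining the boxicity of line graphs using points}

A \emph{placement} of $G$ in $\RR^k$ is a map $p\colon V(G)\to\RR^k$. For an edge $uv$, let $B(uv)$ be the smallest closed axis-parallel box containing $p(u)$ and $p(v)$. The placement is \emph{separating} if $B(e)\cap B(f)=\emptyset$ for all disjoint edges $e,f$. A separating placement is \emph{strict} if, moreover, $p(v)\notin B(e)$ whenever $v$ is not an endpoint of $e$. Both properties survive small perturbations. We may therefore assume \emph{general position}, meaning that any two vertices differ in every coordinate.

\begin{lemma}[Basavaraju et al.~\cite{BCGMR}, 2014]\label{lem:points}
For $k\ge1$, we have $\boxi(L(G))\le k$ if and only if $G$ has a separating placement in $\RR^k$.
\end{lemma}
\begin{proof}
The boxes $B(e)$ of a separating placement represent $L(G)$. Conversely, in a representation of $L(G)$ the boxes of the edges at a vertex $v$ meet pairwise, so they have a common point $p(v)$. Then $B(e)$ is contained in the box of $e$. \qed
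\end{proof}

\subsection{Representing plane graphs using rectangulations}

A \emph{rectangulation} is a dissection of a rectangle into finitely many axis-parallel rectangles, its \emph{tiles}, such that no point lies in four tiles. A \emph{contact} is a pair of tiles that share a segment of positive length. The tiles and the contacts form the \emph{contact graph}. We use the classical theorem on rectangular duals.

\begin{lemma}[Ko\'zmi\'nski and Kinnen~\cite{KK}, 1985]\label{lem:dual}
Consider a plane graph with at least five vertices whose outer face is bounded by a $4$-cycle and whose other faces are triangles. If it has no filled triangle, then its inner vertices induce the contact graph of a rectangulation.
\end{lemma}

The following consequence is essentially known~\cite{BBM,Thomassen}.

\begin{lemma}\label{lem:augment}
Let $H$ be a connected plane graph with at least three vertices and no filled triangle. Then $H$ is a subgraph of the contact graph of a rectangulation.
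\end{lemma}
\begin{proof}
Consider a face that is not the interior of a triangle, and let $w_1,\dots,w_t$ be its boundary walk, with indices modulo $t$. Draw a new cycle $b_1a_1b_2a_2\dots b_ta_t$ in this face. Join $b_i$ to $w_i$, and $a_i$ to $w_i$ and $w_{i+1}$. On the other side of the cycle, add a hub adjacent to all its vertices. Doing this in all such faces, including the outer one, gives a triangulation of the sphere.

Every triangle of this triangulation bounds a face. For the triangles of $H$, this is the hypothesis. A triangle with exactly two old vertices is of the form $w_iw_{i+1}a_i$. One with exactly one old vertex is of the form $w_ib_ia_i$ or $w_ib_ia_{i-1}$. One without old vertices consists of a hub and an edge of its cycle.

Delete an edge at a hub, and take the resulting quadrangle as the outer face. Its four vertices are new, so Lemma~\ref{lem:dual} gives the result. \qed
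\end{proof}

\section{Separating the contacts of a rectangulation}\label{sec:tiles}

In this section, we construct a strict placement in $\RR^2$ for the contact graph of any rectangulation. A \emph{node} is a corner of a tile. A \emph{wall} is a maximal horizontal or vertical segment in the union of the boundaries of the tiles.

Each coordinate of the placement comes from the next lemma. The order that it induces on the tiles is closely related to the strong poset of a rectangulation~\cite{ACFF,Reading}. We give a direct proof.

\begin{lemma}\label{lem:potential}
For every rectangulation, there is a real function $x$ on the nodes that increases strictly along every wall, upwards or to the right, and that takes the same value at the north-west and south-east corners of each tile.
\end{lemma}
\begin{proof}
Cut the walls at the nodes, and direct each piece upwards or to the right. The \emph{diagonal} of a tile is the segment joining its north-west and south-east corners. Two diagonals cannot share a node, since this node would lie in four tiles. Identify the two ends of each diagonal. It suffices to prove that the resulting digraph is acyclic, as a topological numbering then defines $x$.

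A directed cycle would give a simple closed polygon made of wall pieces, traversed in their direction, and of diagonals, traversed in either direction. No two diagonals are consecutive. Measure the direction of each side by an angle in $(-\pi/2,\pi)$. This angle is $0$ or $\pi/2$ for a wall piece, and it lies in $(-\pi/2,0)\cup(\pi/2,\pi)$ for a diagonal.

Of two consecutive sides, one is a wall piece, so their angles differ by less than $\pi$. The turn between them is therefore exactly the difference of their angles. Thus the turns add up to $0$, whereas the turns of a simple closed polygon add up to $\pm2\pi$. \qed
\end{proof}

\begin{lemma}\label{lem:contact}
The contact graph of a rectangulation has a strict placement in $\RR^2$.
\end{lemma}
\begin{proof}
As no point lies in four tiles, a small translation of an inner wall preserves all contacts. We may thus assume that no two walls are collinear.

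Take $x$ from Lemma~\ref{lem:potential}. The same lemma, applied to the mirror image, gives a function $y$ that increases strictly along every wall, upwards or to the left, and that agrees at the south-west and north-east corners of each tile. For a tile $R$, let $x(R)$ and $y(R)$ be these common values, and set $p(R)\coloneqq(x(R),y(R))$.

\begin{claim}
Let $R,R'$ be distinct tiles. If an interior point of $R$ is strictly south-west of an interior point of $R'$, then $x(R)<x(R')$. If it is strictly south-east of such a point, then $y(R)<y(R')$.
\end{claim}

By symmetry, it is enough to prove the first assertion. Perturb the two points so that the segment between them avoids all nodes. The segment then passes through a sequence of tiles, each in contact with the right side or the top side of the previous one. So we may assume that $R$ and $R'$ are in such a contact. For a contact on the right, the south-east corner of $R$ is strictly below the north-west corner of $R'$, on the same wall. For a contact on the top, the north-west corner of $R$ is strictly to the left of the south-east corner of $R'$, on the same wall. In both cases $x(R)<x(R')$, which proves the claim.

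Now let $e$ be a contact, and let $f$ be a contact or a single tile, having no tile in common with $e$. We must show that $x$ or $y$ strictly separates the tiles of $e$ from those of $f$.

\medskip\noindent{\bf Case 1:} $e$ and $f$ are not two contacts on the same wall.

Choose a point $m_e$ on the segment shared by the tiles of $e$. Choose $m_f$ in the same way, or in the interior of $f$ if $f$ is a tile. Since no two walls are collinear, we can make $m_e$ and $m_f$ differ in both coordinates. Each tile of $e$ has interior points arbitrarily close to $m_e$, and likewise for $f$. The claim therefore gives the same inequality, in the same coordinate, between every tile of $e$ and every tile of $f$.

\medskip\noindent{\bf Case 2:} $e=\{A,B\}$ and $f=\{C,D\}$ are contacts on the same wall.

Direct the wall upwards or to the right. Assume that $e$ comes before $f$, and that $A$ and $C$ lie to the left of the wall or below it. Write $[R^-,R^+]$ for the side of a tile $R$ on the wall. The values of $x$ on $A,B,C,D$ are those at the nodes $A^-,B^+,C^-,D^+$, respectively, and the values of $y$ are those at $A^+,B^-,C^+,D^-$. Both functions are strictly monotone along the wall.

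If $B^+<C^-$, then $A^-<B^+<C^-<D^+$, and $x$ separates $e$ from $f$. If $A^+<D^-$, then $B^-<A^+<D^-<C^+$, and $y$ separates them. Otherwise,
\[
C^-\le B^+\le D^-\le A^+\le C^-,
\]
so the four tiles have a common point, a contradiction. \qed
\end{proof}

\section{Line graphs of boxicity two}\label{sec:two}

We now combine Lemma~\ref{lem:contact} with a study of the light vertices. These vertices cannot be ignored: if three triangles share an edge, then every plane embedding has a filled triangle, and yet $\boxi(L(K_{1,1,3}))=2$. Section~\ref{subsec:char} proves the characterization, and Section~\ref{subsec:algo} turns it into an algorithm.

\subsection{Proving Theorem~\ref{thm:two}}\label{subsec:char}

\begin{lemma}\label{lem:core}
Let $H=G-S$ be a core of $G$. Then $G$ has a separating placement in $\RR^2$ if and only if $H$ has a strict placement in $\RR^2$.
\end{lemma}
\begin{proof}
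Let $p$ be a separating placement of $G$. Suppose that $p(z)\in B(uv)$ for an edge $uv$ of $H$ and a third vertex $z$ of $H$. Then every edge of $G$ at $z$ contains $u$ or $v$. Hence $z$ is light and has no neighbour in $S$, contrary to the maximality of $S$. So the restriction of $p$ to $H$ is strict.

Conversely, let $p=(p_1,p_2)$ be a strict placement of $H$ in general position. Fix an edge $uv$ of $H$. We first place the vertices $z\in S$ with $N(z)=\{u,v\}$ in the interior of $B(uv)$, in such a way that
\begin{equation}\label{eq:free}
B(zv)\cap B(uw)=\emptyset\quad\text{and}\quad B(zu)\cap B(vw')=\emptyset
\end{equation}
for all edges $uw$ and $vw'$ of $H$ other than $uv$.

After translating, reflecting, and rescaling the axes, we have $p(u)=(0,0)$ and $p(v)=(1,1)$. The first condition in~\eqref{eq:free} can fail only if $p(w)\ge p(z)$ in both coordinates, so we only need to consider vertices $w$ with two positive coordinates. By strictness, exactly one coordinate $p_i(w)$ of such a vertex is below $1$, and it suffices to have $p_i(z)>p_i(w)$. Symmetrically, we only need to consider vertices $w'$ with both coordinates below $1$. Exactly one coordinate $p_i(w')$ is then positive, and it suffices to have $p_i(z)<p_i(w')$.

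These requirements are compatible. Indeed, suppose that $w$ and $w'$ constrain the same coordinate $i$. In the other coordinate, $w$ is above $1$ and $w'$ is below $0$. Thus $uw$ and $vw'$ are disjoint edges that are not separated in the other coordinate, which forces $p_i(w)<p_i(w')$.

Consequently, there is a non-empty open rectangle of positions satisfying~\eqref{eq:free}. Put the vertices $z$ at distinct points of a segment of slope $-1$ in this rectangle. For any two of them, $z$ and $z'$, we then also have
\begin{equation}\label{eq:anti}
B(zu)\cap B(z'v)=\emptyset.
\end{equation}

Do this for every edge $uv$ of $H$, and call $uv$ the \emph{base} of the edges $uv$, $zu$, and $zv$. The box of an edge is contained in the box of its base. Consider two disjoint edges. If their bases are disjoint, so are their boxes. If their bases coincide, then~\eqref{eq:anti} applies. If their bases are $uv$ and $uw$ with $v\ne w$, then one of the two edges avoids $u$. By symmetry it is of the form $zv$, and~\eqref{eq:free} applies.

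The placement obtained so far is thus separating. Moreover, a vertex of $H$ still lies only in the boxes of its own edges. We can therefore put each vertex of $S$ of degree $1$ at the position of its neighbour, and the isolated vertices anywhere. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:two}]
By Lemmas~\ref{lem:points} and~\ref{lem:core}, we have to show that $H$ has a strict placement in $\RR^2$ if and only if it has a plane embedding without filled triangles.

Given a strict placement in general position, draw the edges as straight segments. Disjoint edges do not meet, and no edge passes through a vertex, so this is a plane embedding. Let $abc$ be a triangle and $z$ another vertex. By strictness, no two of $a,b,c$ lie in opposite quadrants around $z$. Hence all three lie in two adjacent quadrants, and $z$ is not inside the triangle.

Conversely, suppose that $H$ has an embedding without filled triangles. By Lemmas~\ref{lem:augment} and~\ref{lem:contact}, each component with at least three vertices has a strict placement, and this is trivial for the other components. It remains to translate the components far from each other.

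If $G$ is triangle-free, its light vertices have degree at most $1$, so $H$ is planar exactly when $G$ is. \qed
\end{proof}

\subsection{Proving Theorem~\ref{thm:linear}}\label{subsec:algo}

The condition in Theorem~\ref{thm:two} says that the $2$-complex formed by the vertices, edges, and triangles of $H$ embeds in the plane. Planarity of $2$-complexes was studied by Gross and Rosen~\cite{GR}, and we include a short proof of the criterion that we need. Let $H^\triangle$ be obtained from $H$ by subdividing every edge once and adding, for each triangle, a \emph{centre} adjacent to its three vertices and its three subdivision vertices.

\begin{lemma}\label{lem:test}
A connected graph $H$ has a plane embedding without filled triangles if and only if $H^\triangle$ is planar, every link in $H$ is a cycle or a forest, and at least one link is a forest.
\end{lemma}
\begin{proof}
In an embedding without filled triangles, every triangle bounds an inner face, so $H^\triangle$ is planar. If the link of $v$ contains a cycle, then the corresponding triangular faces surround $v$. In that case the cycle is the whole link, and $v$ is not on the outer face. The conditions are therefore necessary.

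Conversely, let $J$ be a block of $H$, and embed $J^\triangle$ in the sphere. For each triangle of $J$, \emph{reserve} the side that contains its centre $t$. This side is divided into six triangular regions. Consider one of them, with corners $t$, a vertex $a$ of the triangle, and the subdivision vertex $m$ of its edge $ab$. No vertex inside the region is adjacent to $t$. None is adjacent to $m$ either, since it would be a centre, and hence adjacent to $b$, which lies outside the region. As $J^\triangle$ is $2$-connected, the region contains no vertex. So each reserved side is a face of $J$.

If all faces at a vertex are reserved, then its link contains a cycle. The link of a cut vertex of $H$ is disconnected, and hence a forest. Such a vertex therefore lies on an unreserved face of each of its blocks. We can thus glue the blocks together, one at a time, through unreserved faces, and all reserved faces remain faces. Finally, a vertex whose link is a forest lies on an unreserved face of $H$, which we take as the outer face. \qed
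\end{proof}

\begin{proof}[of Theorem~\ref{thm:linear}]
Given a line graph, a root graph $G$ can be found in linear time~\cite{Lehot}. If a core of $G$ is planar, then so is $G$. We therefore test $G$ for planarity~\cite{HT} and reject if it fails. The triangles of a planar graph can be listed in linear time~\cite{CN}. From this list we obtain the light vertices, a core $H$, all its links, and $H^\triangle$ in linear time. By Theorem~\ref{thm:two}, it remains to check the conditions of Lemma~\ref{lem:test} in each component of $H$. \qed
\end{proof}

\section{Line graphs of boxicity three}\label{sec:three}

The proof of Theorem~\ref{thm:gap} has two steps. Section~\ref{subsec:walks} converts a digraph $D$ into a line graph, whose boxicity is at most $3$ if $D$ has a homomorphism to a fixed tournament, and is large if $D$ has large chromatic number. Section~\ref{subsec:gap} shows that these two cases are hard to tell apart. The chromatic number $\chi(D)$ is that of the underlying graph of $D$.

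\subsection{From digraphs to line graphs}\label{subsec:walks}

Alon et al.~\cite{ABCMR} bounded the separation dimension of a subdivided graph in terms of the chromatic number of the original graph. We need the sharp bound for three colours.

\begin{lemma}\label{lem:pinwheel}
Let $G$ be a bipartite graph with sides $V_1\cup V_2\cup V_3$ and $S$, where $V_1,V_2,V_3$ are disjoint. Suppose that each vertex of $S$ has exactly two neighbours, lying in different sets $V_i$. Then $\boxi(L(G))\le3$.
\end{lemma}
\begin{proof}
Indices are taken modulo $3$. Let $S_i$ consist of the vertices of $S$ with one neighbour in $V_i$ and one in $V_{i+1}$. Let $F_i$ be a list of $V_i\cup S_{i-1}\cup S_i$ in which every vertex of $V_i$ is immediately followed by all its neighbours. Define the linear order $<_i$ of $V(G)$ by the concatenation
\[
F_i,\quad V_{i+1},\quad S_{i+1},\quad V_{i+2},
\]
where $S_{i+1}$ appears in the reverse of its order in $F_{i+1}$. We check that the positions in these three orders form a separating placement.

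Let $us$ and $vs'$ be disjoint edges, with $s,s'\in S$. If $u,v\in V_i$, then $F_i$ separates them. Otherwise, we may assume that $u\in V_i$ and $v\in V_{i+1}$. If $s'\in S_{i+1}$, then $u,s$ belong to $F_i$ while $v,s'$ do not, so $<_i$ separates the edges.

Suppose finally that $s'\in S_i$. Then $u$ precedes $s'$ and $s'$ precedes $v$ in $<_{i-1}$, so we are done if $s<_{i-1}s'$. This includes the case $s\in S_{i-1}$. In the remaining case $s\in S_i$ and $s'<_{i-1}s$, and the reversal gives $u<_is<_is'<_iv$. \qed
\end{proof}

A \emph{walk of length $j$} in $D$ is a sequence $(v_0,\dots,v_j)$ in which every $v_iv_{i+1}$ is an arc. Let $D_j$ be the digraph on these walks that has an arc from $(v_0,\dots,v_j)$ to $(v_1,\dots,v_{j+1})$ for each walk of length $j+1$. Then $D_0=D$, and the vertices of $D_{j+1}$ are the arcs of $D_j$. For loopless $D$, we have the inequality of Harner and Entringer~\cite{HE}:
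\begin{equation}\label{eq:HE}
\chi(D_j)\le 2^{\chi(D_{j+1})}.
\end{equation}
To see it, colour each vertex of $D_j$ by the set of colours of its outgoing arcs. The use of these digraphs in hardness proofs is due to Krokhin, Opr\v{s}al, Wrochna, and \v{Z}ivn\'y~\cite{KOWZ}.

We also need a standard colour reduction, in the spirit of Cole and Vishkin~\cite{CV}. A sequence is \emph{proper} if consecutive terms are distinct.

\begin{lemma}\label{lem:CV}
Let $q\ge4$ and $r\coloneqq2(q-3)$. There is a map $\varphi$ from the proper sequences in $[q]^{r+1}$ to $[3]$ such that $\varphi(c_0,\dots,c_r)\ne\varphi(c_1,\dots,c_{r+1})$ whenever $(c_0,\dots,c_{r+1})$ is proper.
\end{lemma}
\begin{proof}
Given a proper sequence, replace every inner term equal to $q$ by the least element of $[3]$ that differs from both its neighbours, and then delete the first and last terms. The result is a proper sequence over $[q-1]$. Repeat with $q-1,\dots,4$. A sequence of $r+1$ terms is reduced to one term, which defines $\varphi$. A sequence of $r+2$ terms is reduced to the proper sequence $\big(\varphi(c_0,\dots,c_r),\varphi(c_1,\dots,c_{r+1})\big)$. \qed
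\end{proof}

\begin{lemma}\label{lem:reduction}
For every tournament $T$ on $q\ge4$ vertices, there are a function $h$ and a polynomial-time algorithm that maps each loopless digraph $D$ to a bipartite graph $G$, with degrees at most $2$ on one side, such that:
\begin{itemize}
\item[(i)] if $D$ has a homomorphism to $T$, then $\boxi(L(G))\le3$;
\item[(ii)] if $\boxi(L(G))\le k$, where $k\ge1$, then $\chi(D)\le h(k)$.
\end{itemize}
\end{lemma}
\begin{proof}
Take $r$ and $\varphi$ from Lemma~\ref{lem:CV}, and set $j\coloneqq2r$. The two sides of $G$ are the walks of length $j$ and the walks of length $j+2$ in $D$. The walk $(v_0,\dots,v_{j+2})$ is adjacent to $(v_0,\dots,v_j)$ and to $(v_2,\dots,v_{j+2})$. Since $j$ is a constant, $G$ can be built in polynomial time.

To prove $(i)$, let $c\colon V(D)\to V(T)=[q]$ be a homomorphism. A tournament has no closed walk of length $2$, so $c(v_i)\ne c(v_{i+2})$ along every walk of $D$. We can therefore give $(v_0,\dots,v_j)$ the colour $\varphi(c(v_0),c(v_2),\dots,c(v_{2r}))$. The two neighbours of a walk of length $j+2$ receive different colours, and Lemma~\ref{lem:pinwheel} applies.

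To prove $(ii)$, take a separating placement $p$ of $G$ in $\RR^k$, in general position. The \emph{middle} of a walk $s=(v_0,\dots,v_{j+2})$ is $m=(v_1,\dots,v_{j+1})$. Colour $s$ by the vector of signs of $p(s)-p(m)$.

Consider an arc of $D_{j+2}$ from $s$ to $s'=(v_1,\dots,v_{j+3})$, and let $m'$ be the middle of $s'$. Then $sm'$ and $s'm$ are edges of $G$. They are disjoint, because $s=s'$ or $m=m'$ would give a loop in $D$. Hence some coordinate separates $\{s,m'\}$ from $\{s',m\}$. In this coordinate, $p(s)-p(m)$ and $p(s')-p(m')$ have opposite signs. This proves $\chi(D_{j+2})\le2^k$, and $j+2$ applications of~\eqref{eq:HE} bound $\chi(D)$ by a function of $k$. \qed
\end{proof}

\subsection{Proving Theorem~\ref{thm:gap}}\label{subsec:gap}

Part $(i)$ of Lemma~\ref{lem:reduction} needs a target without closed walks of length $2$, so we cannot simply quote the hardness of colouring undirected graphs. We follow instead the reductions of~\cite{DMR,GS}, with a Markov chain adapted to a tournament. Let us first state the two results on which they rest.

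A \emph{$4$-to-$1$ game} consists of a bipartite multigraph with sides $U$ and $W$ and no isolated vertex, positive edge weights of sum $1$, a finite alphabet $\Sigma_v$ for each vertex $v$, and a map $\pi_e\colon\Sigma_u\to\Sigma_w$ for each edge $e=uw$, where $u\in U$. Every fibre of $\pi_e$ has at most four elements. A labelling $\lambda$, with $\lambda(v)\in\Sigma_v$, \emph{satisfies} $e$ if $\pi_e(\lambda(u))=\lambda(w)$. The \emph{value} of the game is the maximum total weight of the edges satisfied by a labelling.

\begin{theorem}[Fei, Minzer, and Wang~\cite{FMW}, 2026]\label{thm:FMW}
For every $\varepsilon>0$, there is an integer $R$ such that, for $4$-to-$1$ games with alphabets of size at most $R$, it is $NP$-hard to distinguish value $1$ from value at most $\varepsilon$.
\end{theorem}

Let $f$ be a $\{0,1\}$-valued function on a finite product space with the uniform measure. Let $f=\sum_Af_A$ be its orthogonal (Efron--Stein) decomposition, indexed by the sets $A$ of coordinates. The \emph{low-degree influence} of coordinate $i$ is
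\[
I_i^{\le\ell}(f)\coloneqq\sum_{A\ni i,\ |A|\le\ell}\|f_A\|_2^2 .
\]
By orthogonality, $\sum_iI_i^{\le\ell}(f)\le\ell$. If we group the coordinates into blocks of size four and regard each block $b$ as a single coordinate, then
\begin{equation}\label{eq:blocks}
I_b^{\le\ell}(f)\le\sum_{i\in b}I_i^{\le4\ell}(f),
\end{equation}
since a set that meets at most $\ell$ blocks has at most $4\ell$ elements.

Call a symmetric stochastic matrix \emph{mixing} if $1$ is a simple eigenvalue and $-1$ is not an eigenvalue. The next statement is the case of~\cite[Theorem~3.1]{DMR} in which the inner product vanishes.

\begin{theorem}[Dinur, Mossel, and Regev~\cite{DMR}, 2009]\label{thm:DMR}
Let $M$ be a mixing matrix indexed by a finite set $\Omega$, and let $\mu>0$. There are $\tau>0$ and an integer $\ell$ with the following property. For every $m$ and all $f,g\colon\Omega^m\to\{0,1\}$ of mean at least $\mu$ with $\langle f,M^{\otimes m}g\rangle=0$, some coordinate $b$ satisfies $I_b^{\le\ell}(f)\ge\tau$ and $I_b^{\le\ell}(g)\ge\tau$.
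\end{theorem}

Let $q\equiv3\pmod4$ be a prime and $\eta$ the quadratic character of $\FF_q$. The \emph{Paley tournament} $T_q$ on $\FF_q$ has an arc $a\to b$ when $\eta(b-a)=1$. On $\Omega\coloneqq\FF_q^4$, define a graph, with loops allowed, by
\[
x\sim y\quad\text{if and only if}\quad\eta(x_i+y_j)=1\ \text{ for all } i,j\in[4].
\]
This relation is symmetric, and $x\sim y$ means that $-x_i\to y_j$ for all $i,j$. The change of sign will let us apply Theorem~\ref{thm:DMR} to a directed problem.

\begin{lemma}\label{lem:matrix}
If $q$ is large enough, there is a mixing matrix $M$ indexed by $\Omega$ such that $M_{xy}>0$ if and only if $x\sim y$.
\end{lemma}
\begin{proof}
Put $n\coloneqq q^4$ and $\alpha\coloneqq2^{-20}$. For distinct $a_1,\dots,a_t\in\FF_q$, Weil's bound~\cite[Theorem~5.41]{LN} gives
\[
\Big|\sum_{b\in\FF_q}\eta\big((a_1+b)\cdots(a_t+b)\big)\Big|\le(t-1)\sqrt q .
\]
Fix $x\in\Omega$, and expand $\sum_b\prod_a(1+\eta(a+b))$, where $a$ ranges over the distinct entries of $x$. We find that at least $q/16-\Oscr(\sqrt q)\ge q/32$ elements $b$ satisfy $\eta(x_i+b)=1$ for all $i$. Hence every vertex has at least $\alpha n$ neighbours.

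\begin{claim}
If $X,Y\subseteq\Omega$ have size at least $\alpha n$, then $x\sim y$ for some $x\in X$, $y\in Y$.
\end{claim}

Consider the sum
\[
\sigma\coloneqq\sum_{x\in X,\ y\in Y}\ \prod_{i,j\in[4]}\big(1+\eta(x_i+y_j)\big),
\]
and expand the product. The constant term contributes $|X||Y|$. Every other term contains a factor $\eta(x_i+y_j)$. Once the other six variables are fixed, the sum of this term over $x_i$ and $y_j$ has the form $\sum_{a,b}\phi(a)\psi(b)\eta(a+b)$ with $|\phi|,|\psi|\le1$. Its absolute value is at most $q^{3/2}$, because the square of the symmetric matrix $(\eta(a+b))_{a,b}$ is $q$ times the identity minus the all-ones matrix. Therefore $\sigma\ge\alpha^2n^2-\Oscr(n^2/\sqrt q)$.

If the claim failed, only pairs with some $x_i+y_j=0$ would contribute to $\sigma$, giving $\sigma=\Oscr(n^2/q)$. This is a contradiction for large $q$, and the claim is proved.

Write $N(X)$ for the set of vertices with a neighbour in $X$. We deduce that
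\begin{equation}\label{eq:hall}
|N(X)|>|X|\quad\text{whenever } \emptyset\ne X\subsetneq\Omega .
\end{equation}
This is clear if $|X|<\alpha n$ or if $Y\coloneqq\Omega\setminus N(X)$ is empty. Otherwise $0<|Y|<\alpha n$ by the claim. As $X$ avoids the neighbours of a vertex of $Y$, we get $|X|\le n-\alpha n<|N(X)|$.

Let $M$ be the average of the matrices of all permutations $\rho$ of $\Omega$ with $z\sim\rho(z)$ for every $z$. By~\eqref{eq:hall} and Hall's theorem, whenever $x\sim y$ there is such a permutation with $\rho(x)=y$. The family is closed under inversion, so $M$ is symmetric, stochastic, and has the required support. Finally, \eqref{eq:hall} shows that the graph is connected and not bipartite. Thus $M$ is mixing by the Perron--Frobenius theorem. \qed
\end{proof}

From now on, fix $q$ and $M$ as in Lemma~\ref{lem:matrix}.

\begin{lemma}\label{lem:tournament}
For every $K\ge q$, it is $NP$-hard to distinguish the loopless digraphs that have a homomorphism to $T_q$ from those of chromatic number larger than $K$.
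\end{lemma}
\begin{proof}
Take $\tau$ and $\ell$ from Theorem~\ref{thm:DMR} with $\mu=1/K$. Set $\Lambda\coloneqq16\ell/\tau$, and consider a game from Theorem~\ref{thm:FMW} with $\varepsilon<1/(K\Lambda^2)$.

The vertices of $D$ are the pairs $(u,x)$ with $u\in U$ and $x\in\FF_q^{\Sigma_u}$. For every ordered pair of edges $e=uw$ and $e'=u'w$, possibly equal, put an arc from $(u,x)$ to $(u',y)$ whenever
\[
x_i\to y_j\ \text{ in } T_q\quad\text{for all } i\in\Sigma_u,\ j\in\Sigma_{u'}\ \text{ with }\ \pi_e(i)=\pi_{e'}(j).
\]
The alphabets have bounded size, so this takes polynomial time. If a labelling $\lambda$ satisfies all edges, then $(u,x)\mapsto x_{\lambda(u)}$ is a homomorphism to $T_q$. In particular, $D$ can have a loop only if the value is not $1$. In that case we output a tournament on $K+1$ vertices instead.

It remains to show that a proper $K$-colouring of $D$ forces the value to exceed $\varepsilon$. For $u\in U$, choose a colour $\gamma(u)$ used on at least a $1/K$ fraction of the vertices $(u,x)$. Let $f_u(x)$ be $1$ if $(u,x)$ has this colour, and $0$ otherwise. The set
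\[
A_u\coloneqq\{i\in\Sigma_u: I_i^{\le4\ell}(f_u)\ge\tau/4\}
\]
has at most $\Lambda$ elements.

\begin{claim}
If $e=uw$ and $e'=u'w$ satisfy $\gamma(u)=\gamma(u')$, then $\pi_e(A_u)\cap\pi_{e'}(A_{u'})\ne\emptyset$.
\end{claim}

Let $f(x)\coloneqq f_u(-x)$ and $g\coloneqq f_{u'}$. Group their coordinates by the fibres of $\pi_e$ and $\pi_{e'}$, respectively, and pad each fibre to size four with dummy coordinates. Both become functions on $\Omega^m$, where $m=|\Sigma_w|$. Dummy coordinates have influence zero, and the change of sign does not affect influences.

If $f(x)=g(y)=1$ and the blocks of $x$ and $y$ indexed by each $b\in\Sigma_w$ are adjacent in $\Omega$, then, ignoring dummy coordinates, there is a monochromatic arc from $(u,-x)$ to $(u',y)$. As this is impossible, $\langle f,M^{\otimes m}g\rangle=0$. Theorem~\ref{thm:DMR} gives a block $b$ of low-degree influence at least $\tau$ for both functions. By~\eqref{eq:blocks}, $b$ belongs to $\pi_e(A_u)$ and to $\pi_{e'}(A_{u'})$, as claimed.

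Taking $e=e'$, we see that each $A_u$ is non-empty. For each $w\in W$, choose an edge $e'=u'w$ such that the edges $uw$ with $\gamma(u)=\gamma(u')$ carry at least a $1/K$ fraction of the weight at $w$. Call these edges \emph{good}. Label $w$ by a uniformly random element of $\pi_{e'}(A_{u'})$, and label each $u\in U$ by a uniformly random element of $A_u$, all independently. By the claim, a good edge is satisfied with probability at least $1/\Lambda^2$. The value is therefore at least $1/(K\Lambda^2)>\varepsilon$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:gap}]
Let $h$ be the function of Lemma~\ref{lem:reduction} for $T=T_q$, and set $K\coloneqq\max\{q,h(k)\}$. Apply the algorithm of that lemma to an instance $D$ of Lemma~\ref{lem:tournament}. If $D$ has a homomorphism to $T_q$, then $\boxi(L(G))\le3$. If $\chi(D)>K$, then $\boxi(L(G))>k$. \qed
\end{proof}

\section{Boxicity of complements of line graphs}\label{sec:co}

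A \emph{cherry} of $G$ is a pair of edges with a common endpoint, called its \emph{centre}. The cherries are the edges of $L(G)$. An \emph{interval-order graph} is the complement of an interval graph. By projecting boxes to the axes, one sees that $\boxi(\overline{L(G)})$ is the least number of interval-order subgraphs of $L(G)$ that cover all cherries~\cite{CR}. As in~\cite{CS}, we work with these covers.

\subsection{Proving Theorem~\ref{thm:co_hard}}

For a vertex $a$ and a set $P$ of at most two edges at $a$, let $C(a,P)$ consist of the cherries that have centre $a$ or contain an edge of $P$. We call $a$ the \emph{anchor} of this set, and we say that the set \emph{selects} the edges of $P$. The next lemma is the form that the classification in~\cite{CS} takes in the absence of short cycles.

\begin{lemma}\label{lem:girth}
Let $G$ have girth at least $5$. Then each $C(a,P)$ is the edge-set of an interval-order subgraph of $L(G)$, and the edge-set of each such subgraph is contained in some $C(a,P)$.
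\end{lemma}
\begin{proof}
Represent the edges at $a$ by distinct points: the selected edges $ab$ and $ad$, when present, by $0$ and $1$, and the others by points of $[1/3,2/3]$. Give the other edges at $b$ the interval $[1/3,1]$, the other edges at $d$ the interval $[0,2/3]$, and all remaining edges $[0,1]$. The pairs of disjoint intervals form $C(a,P)$.

Conversely, assign intervals to the edges of $G$ so that only cherries get disjoint intervals, and assume that some cherry does. Write $g<h$ if the interval of $g$ is entirely to the left of that of $h$. Let $e$ have the leftmost right endpoint and $f$ the rightmost left endpoint. Then $e<f$, so $e=ab$ and $f=ad$ for distinct vertices $a,b,d$.

If $g<h$, then $e<h$ and $g<f$. Thus $h$ contains $a$ or $b$, and $g$ contains $a$ or $d$. If neither contains $a$, we obtain a cycle of length at most $4$. If only $g$ contains $a$, then $g=ab$, as there is no triangle. Likewise, if only $h$ contains $a$, then $h=ad$. Hence $\{g,h\}\in C(a,\{ab,ad\})$. \qed
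\end{proof}

\begin{proof}[of Theorem~\ref{thm:co_hard}]
Let $F$ be a cubic graph with $m$ edges, and let $t$ be the minimum size of a vertex cover of $F$. To build $G$, start with the vertices of $F$ and no edges. For each edge $e=uv$ of $F$, add vertices $s_e$ and $z_e$, and join $s_e$ to $u$, $v$, and $z_e$. Attach two leaves to each $s_e$, and one leaf to each $z_e$ and to each vertex of $F$. The graph $G$ is bipartite, of maximum degree $5$ and girth at least $6$. We prove that
\begin{equation}\label{eq:vc}
\boxi(\overline{L(G)})=m+t .
\end{equation}

Given a vertex cover $X$, take $C(v,\emptyset)$ for each $v\in X$. For each edge $e$ of $F$, take also the set with anchor $s_e$ that selects $s_ez_e$ and the edge to the endpoint of $e$ outside $X$, if there is one. These $m+|X|$ sets cover all cherries.

Conversely, consider a cover by $k$ sets $C(a,P)$. A set anchored at a leaf contains only cherries centred at its neighbour, so we may assume that no anchor is a leaf. The cherry formed by the two leaf edges at $s_e$ then forces a set with anchor $s_e$. Mark one such set for each $e$.

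Let $e=uv$ and $w\in\{u,v,z_e\}$. If $w$ is not an anchor, the cherry formed by $ws_e$ and the leaf edge at $w$ can only be covered by a set that has anchor $s_e$ and selects $ws_e$. One set selects at most two edges. Hence some unmarked set has its anchor in $\{u,v,z_e,s_e\}$. For each unmarked set, take its anchor if it is a vertex of $F$, and an endpoint of $e$ if the anchor is $z_e$ or $s_e$. This gives a vertex cover of size at most $k-m$, and proves~\eqref{eq:vc}.

Since $m\le3t$, approximating $m+t$ within $1+\varepsilon$ approximates $t$ within $1+4\varepsilon$. For small $\varepsilon$, this is $NP$-hard on cubic graphs~\cite{AK}. \qed
\end{proof}

\subsection{Proving Theorem~\ref{thm:fpt}}

We use two results of Caoduro and Seb\H{o}. The first is read off from their list of the maximal interval-order subgraphs of $L(K_n)$, and the second is their Theorem~3.

\begin{lemma}[Caoduro and Seb\H{o}~\cite{CS}, 2025]\label{lem:CS}
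The following hold.
\begin{itemize}
\item[(i)] For each edge-maximal interval-order subgraph $J$ of $L(K_n)$, $n\ge5$, there is a set $Z$ of at most five vertices of $K_n$ that contains the centres of all cherries of $J$. Moreover, if $J$ contains a cherry $\{ax,ay\}$ with $x,y\notin Z$, then it contains all cherries with centre $a$.
\item[(ii)] For $G$ on $n$ vertices, $\boxi(\overline{L(G)})\le k$ can be decided in time $\Oscr(n^{5k+4})$.
\end{itemize}
\end{lemma}

\begin{proof}[of Theorem~\ref{thm:fpt}]
Delete the components of $G$ with at most two vertices, as they contain no cherry. We may assume that at least five vertices remain. Let $K$ be the complete graph on $V(G)$. After adding isolated vertices, each interval-order subgraph of $L(G)$ extends to an edge-maximal one of $L(K)$. By Lemma~\ref{lem:CS}~$(i)$, we can therefore reject if $G$ has more than $5k$ vertices of degree at least $2$.

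Otherwise, at every vertex with more than $5k+2$ leaves, delete all but $5k+2$ of them. The resulting graph $G'$ has at most $5k(5k+3)$ vertices. We claim that it has the same answer as $G$. One direction holds because $\overline{L(G')}$ is an induced subgraph of $\overline{L(G)}$.

For the other, take a cover of $L(G')$ by $k$ interval-order subgraphs, and extend them to edge-maximal ones $J_1,\dots,J_k$ of $L(K)$. A cherry of $G$ that is not in $G'$ is centred at a vertex $a$ that lost some leaves. Two of the remaining leaves $x,y$ of $a$ avoid all $k$ sets $Z$ of Lemma~\ref{lem:CS}~$(i)$. A graph $J_i$ that contains $\{ax,ay\}$ thus contains all cherries with centre $a$. So the restrictions of $J_1,\dots,J_k$ to $L(G)$ cover $L(G)$.

The graph $G'$ is found in polynomial time, and Lemma~\ref{lem:CS}~$(ii)$ decides its case in time $2^{\Oscr(k\log k)}$. \qed
\end{proof}

\section{Conclusion}\label{sec:conclusion}

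For fixed integers $0\le a\le b$, consider the task of distinguishing line graphs of boxicity at most $a$ from those of boxicity larger than $b$. It takes linear time when $a\le2$, and it is $NP$-hard when $a\ge3$. For complements of line graphs, the boxicity is $NP$-hard to compute, but fixed-parameter tractable.

Among line graphs, the constant $3$ in Theorem~\ref{thm:gap} is best possible unless $P=NP$. For general graphs, boxicity $2$ is already hard to recognize, and we do not know whether this hardness comes with a gap.

\begin{problem}
Is there a constant $k$ such that graphs of boxicity at most $2$ can be distinguished in polynomial time from graphs of boxicity larger than $k$?
\end{problem}

A line graph on $n$ vertices has boxicity $\Oscr(\log n)$~\cite{BCGMR,CS}. This gives a logarithmic approximation, while Theorem~\ref{thm:gap} excludes a constant one unless $P=NP$.

\begin{problem}
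Can the boxicity of a line graph on $n$ vertices be approximated within a factor $o(\log n)$ in polynomial time?
\end{problem}

Finally, our proof relies on Theorem~\ref{thm:FMW} even for the exact problem in dimension three, and it produces vertices of very large degree.

\begin{problem}
Is there an elementary proof that deciding $\boxi(L(G))\le3$ is $NP$-hard? For which $\Delta$ does the problem remain hard when $G$ has maximum degree $\Delta$?
\end{problem}

\end{document}
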